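\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linktocpage]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Sh}{Sh}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[A short proof of Dong's stability theorem]{A short proof of Dong's stability theorem for uniformly asymptotically flat $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dong proved that uniformly asymptotically flat $3$-manifolds with nonnegative scalar curvature and mass tending to zero converge to $\R^3$, in $C^0$ modulo negligible volume, once sets of small boundary area are removed from inside a fixed coordinate sphere. We give a short proof from the mass inequality of Bray, Kazaras, Khuri and Stern. We weight the points in each fibre of the harmonic coordinate map and consider the gap between the two largest weights. This is a function on $\R^3$ with small Dirichlet energy, and one of its level sets gives injectivity, the area bound and the volume bound together. No uniform elliptic estimate is needed. We also deduce Dong's Gromov--Hausdorff convergence theorem under a Ricci lower bound, without the theory of Ricci limit spaces.
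\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $A,B>0$ and $\sigma>\frac12$, and let $(M,g)$ be a complete, connected, orientable Riemannian $3$-manifold with integrable scalar curvature $R_g$. We call it $(A,B,\sigma)$-asymptotically flat, or $(A,B,\sigma)$-AF, if the complement of a compact set carries coordinates $x\in\R^3\setminus B(0,A)$ in which
$$
|\partial^l(g_{jk}-\delta_{jk})|\le B|x|^{-\sigma-|l|},\qquad |l|\le2 .
$$
We write AF when the constants do not matter. Put $S_r=\{|x|=r\}$ and $M_r=M\setminus\{|x|\ge r\}$. The ADM mass is
$$
m(g)=\lim_{r\to\infty}\frac1{16\pi}\int_{S_r}\sum_{j,k}(\partial_jg_{jk}-\partial_kg_{jj})\frac{x^k}{r}\,dA .
$$

The positive mass theorem of Schoen--Yau \cite{SY79} and Witten \cite{Wit81} says that $R_g\ge0$ implies $m(g)\ge0$, with equality only for Euclidean space $(\R^3,g_E)$. One then asks in what sense a manifold of small mass is almost Euclidean. Deep thin wells cost little mass, so Huisken--Ilmanen \cite[Section 9]{HI01} proposed to look for convergence after removing a set with small boundary area. See \cite{LS14,Sor26} for other formulations and a survey. Dong \cite{Don22} introduced the following notion of convergence.

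\begin{defn}\label{def}
Riemannian manifolds $(\Omega_i,g_i)$ converge to $(\Omega,g)$ \emph{in $C^0$ modulo negligible volume} if there are sets $U_i\subset\Omega_i$ and embeddings $\varphi_i:U_i\to\Omega$ for which the three quantities
$$
\Vol_{g_i}(\Omega_i\setminus U_i),\qquad \Vol_g(\Omega\setminus\varphi_i(U_i)),\qquad \sup_{\varphi_i(U_i)}|(\varphi_i)_*g_i-g|
$$
tend to zero. Pointed manifolds $(X_i,g_i,p_i)$, with boundary allowed, converge to $(X,g,p)$ in the \emph{pointed} sense if, for each $\rho>0$, this holds for some sets $\Omega_i\subset X_i$ and $\Omega\subset X$ containing the intrinsic $\rho$-balls about $p_i$ and $p$.
\end{defn}

Our purpose is to give a short proof of the main theorem of \cite{Don22}. We obtain it in the following form.

\begin{thm}\label{main}
There are a radius $L_0=L_0(A,B,\sigma)$ and a universal constant $C$ with the following property. Let $(M_i,g_i)$ be $(A,B,\sigma)$-AF $3$-manifolds with $R_{g_i}\ge0$ and $m(g_i)\to0$, and let $0<\varepsilon\le1$. For all large $i$ there are open sets $Z_i\subset M_{i,L_0}$ with smooth boundary such that
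$$
\Area_{g_i}(\partial Z_i)\le C\,m(g_i)^{2-\varepsilon}\le C\,m(g_i)^{\frac12-\varepsilon},
$$
and $(M_i\setminus Z_i,g_i)\to(\R^3,g_E)$ in $C^0$ modulo negligible volume. In particular, $(M_i\setminus Z_i,g_i,p_i)\to(\R^3,g_E,0)$ in the pointed sense for every choice of $p_i\in M_i\setminus Z_i$.
\end{thm}

\begin{rmk}
The statement in \cite{Don22} has the exponent $\frac12-\varepsilon$ and pointed convergence along a subsequence. An almost quadratic area bound was first proved by Dong--Song \cite{DS25}. They do not assume uniform asymptotics, and so do not confine $Z_i$ to $M_{i,L_0}$. By a further excision they also obtain measured Gromov--Hausdorff convergence of the induced length metrics, which we do not reprove. Wang--Zhang \cite{WZ26} extended their theorem to all dimensions.
\end{rmk}

The second theorem of \cite{Don22} follows from the same construction.

\begin{thm}\label{ricci}
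In Theorem \ref{main}, suppose also that $\Ric_{g_i}\ge-2\Lambda$ for a fixed $\Lambda>0$. Then for any $p_i\in M_i\setminus M_{i,L_0}$, the manifolds $(M_i,g_i,p_i)$ have pointed Gromov--Hausdorff limit $(\R^3,g_E,0)$.
\end{thm}

Kazaras--Khuri--Lee \cite{KKL21} had proved such a result when $H_2(M_i,\mathbb Z)=0$. Bryden--Xie \cite{BX26} recently treated spin manifolds of any dimension, using spinors and RCD spaces.

We now describe the proof and compare it with the earlier ones. As in \cite{KKL21,Don22,DS25}, the input is the inequality of Bray--Kazaras--Khuri--Stern \cite{BKKS22} for the harmonic coordinate map $\cU=(u^1,u^2,u^3)$. Following Dong, we look at the set where the matrix $G=(\langle\nabla u^j,\nabla u^k\rangle)$ is close to the identity. There are three difficulties: $M$ has no uniform Sobolev inequality, $\cU$ need not be injective on this set, and the removed set has to lie in $M_{L_0}$.

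Dong first proves uniform pointwise estimates on the end, using the weighted estimates of \cite{KKL21} and a Moser iteration. He then selects a level set of $|G-I|$, isolates and smooths the region where $\cU$ has multiplicity one, and computes its volume by integration by parts. Dong--Song \cite[Section 3]{DS25} select the level set by an isoperimetric inequality for the multiplicity function and a Poincar\'e--Faber--Szeg\H{o} symmetrization, started from a level of almost least area. Injectivity is again a separate step. Wang--Zhang adapt this level selection.

We take no level set of $|G-I|$. Instead we give each point a weight in $[0,1]$, which is a cutoff of $|G-I|$, and put
$$
v(y)=\text{largest weight in }\cU^{-1}(y)\ -\ \text{second largest weight in }\cU^{-1}(y).
$$
Wherever $v>0$, the heaviest point of the fibre defines a smooth inverse of $\cU$. Moreover $v=1$ near infinity, and $v$ has small energy. Since $v$ is a function on $\R^3$, the ordinary Sobolev inequality applies to it. This disposes of the first two difficulties at once (Section \ref{sec:regular}). A Lipschitz function on the target, assembled from cutoffs on inverse branches, also appears in a capacity argument for injectivity by Zhang--Zhao \cite[Section 4]{ZZ26}. Our point is the use of the gap, which selects the inverse directly.

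For the third difficulty, we put back the part of the removed set that lies outside a fixed sphere. Its volume is negligible by the Euclidean isoperimetric inequality (Section \ref{sec:conv}). Uniform asymptotic flatness thus enters only through the bound $\frac12g_E\le g\le2g_E$ on a fixed outer region.

In Section \ref{sec:ricci} we prove Theorem \ref{ricci}. We keep Dong's idea, based on a lemma in \cite{Hei10}, that most geodesics miss a surface of small area. Averaging over the initial point makes the estimate independent of the distance to the surface. We then need neither Deng's non-branching theorem \cite{Den20} nor the manifold theorem of Simon--Topping \cite{ST21}, both of which are used in \cite{Don22}. Section \ref{sec:outer} is a complement on which neither theorem depends.

\subsection*{Notations}
Except in Section \ref{sec:outer}, $C$ is a universal constant whose value may change. For a surface or a region in $\R^3$, $|\cdot|$ is its Euclidean area or volume. For a matrix it is the Hilbert--Schmidt norm. A \emph{domain} is a $3$-dimensional submanifold which is closed as a subset and has smooth compact boundary, possibly empty.

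\section{Preliminaries}

\subsection{Harmonic coordinates on AF $3$-manifolds}
Let $(M,g)$ be AF with $R_g\ge0$ and mass $m$. Its exterior region $M_{ext}$ is the part outside all closed minimal surfaces \cite[Lemma 4.1]{HI01}. This is a manifold with compact, possibly empty, boundary. Its interior is an open subset of $M$, and it is the union of a compact set and a set $\{|x|\ge r\}$. The following is the only result about scalar curvature that we use.

\begin{thm}[{\cite[Theorem 1.2 and Section 3.2]{BKKS22}; cf.\ \cite[Theorem 3.1]{Bar86}}]\label{bkks}
There are harmonic functions $u^1,u^2,u^3\in C^\infty(M_{ext})$, with zero normal derivative on $\partial M_{ext}$ and $|\partial(u^j-x^j)|\to0$ as $|x|\to\infty$, such that
\begin{equation}\label{mass}
\int_{\{\nabla u^j\ne0\}}\frac{|\nabla^2u^j|^2}{|\nabla u^j|}\le16\pi m,\qquad j=1,2,3 .
\end{equation}
\end{thm}

Set $\cU=(u^1,u^2,u^3):M_{ext}\to\R^3$. We record the standard fact that $\cU$ is a chart at infinity. No uniformity is claimed or needed.

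\begin{lem}\label{proper}
The map $\cU$ is proper. For $|y|$ large, $\cU^{-1}(y)$ is a single point, which tends to infinity with $y$.
\end{lem}

\begin{proof}
On the end, $f=\cU-x$ satisfies $|\partial f|=o(1)$, hence $|f|=o(|x|)$. Let $\zeta$ be smooth, with $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[2,\infty)$. For large $r$, the map $\zeta(|x|/r)f$ is $\frac12$-Lipschitz on $\R^3$. So $x+\zeta(|x|/r)f$ is a bi-Lipschitz homeomorphism of $\R^3$. It agrees with $\cU$ on $\{|x|\ge2r\}$, whose complement is relatively compact both in $\R^3$ and in $M_{ext}$.
\end{proof}

\subsection{Shadows under a Ricci lower bound}
This subsection is needed only for Theorem \ref{ricci}. Let $\Sigma$ be a closed embedded surface in a complete $3$-manifold $X$, and fix $R>0$. The \emph{shadow} $\Sh_\Sigma(x)$ is the set of points $z$ with $d(x,z)\le R$ such that some minimizing geodesic from $x$ to $z$ meets $\Sigma$. The set of such pairs $(x,z)$ is closed, hence measurable.

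\begin{lem}\label{shadow}
If $\Ric\ge-2\Lambda$, then $\int_X\Vol(\Sh_\Sigma(x))\,dx\le C(\Lambda,R)\Area(\Sigma)$.
\end{lem}

\begin{proof}
Let $\phi_t$ be the geodesic flow on the unit tangent bundle $SX$. Let $H\subset SX$ consist of the vectors whose geodesics meet $\Sigma$ at some time in $[0,R]$. Then $H$ is the image of $[0,R]\times SX|_\Sigma$ under $(t,\xi)\mapsto\phi_{-t}(\xi)$. The flow preserves the Liouville measure, so, as in Santal\'o's formula, this map has Jacobian $|\langle\xi,\nu_\Sigma\rangle|\le1$. Hence $H$ has measure at most $4\pi R\Area(\Sigma)$.

By Bishop's comparison of volume elements in polar coordinates \cite[Section 7.1]{Pet16}, $\Vol(\Sh_\Sigma(x))$ is at most $C(\Lambda,R)$ times the area of $H\cap S_xX$. Integrate over $x$.
\end{proof}

\section{The regular subregion}\label{sec:regular}

In this section $(M,g)$ is any AF $3$-manifold with $R_g\ge0$ and mass $m$, and $0<\tau\le\frac12$. Let
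$$
G=(\langle\nabla u^j,\nabla u^k\rangle)_{j,k},\qquad N=\{x\in M_{ext}:|G-I|\le\tau\}.
$$
Since $G=d\cU\,d\cU^*$, on the closed set $N$ we have
\begin{equation}\label{bilip}
(1-\tau)g\le\cU^*g_E\le(1+\tau)g .
\end{equation}
On $\partial M_{ext}$ the differential $d\cU$ kills the normal vector. So $N$ lies in the interior of $M_{ext}$, and $\cU$ is a local diffeomorphism near each point of $N$.

Fix a smooth function $\theta:\R\to[0,1]$ with $\theta=1$ on $(-\infty,\frac12]$ and $\theta=0$ on $[1,\infty)$. Define the \emph{weight}
$$
\chi=\theta\big(|G-I|/\tau\big).
$$
It is smooth and supported in $N$. It equals $1$ near infinity, because $G\to I$. On $N$ we have $\frac12\le|\nabla u^j|^2\le\frac32$, and therefore $|\nabla\chi|\le C\tau^{-1}\sum_j|\nabla^2u^j|$. By \eqref{mass},
\begin{equation}\label{energy}
\int_N|\nabla\chi|^2\le\frac{Cm}{\tau^2}.
\end{equation}

For $y\in\R^3$, the set $N\cap\cU^{-1}(y)$ is compact and discrete, hence finite. List the weights of its points in nonincreasing order, with repetitions, and continue the list with zeros: $\chi_1(y)\ge\chi_2(y)\ge\cdots$. Put
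$$
v=\chi_1-\chi_2:\R^3\to[0,1].
$$
If $v(y)>0$, then exactly one point of $\cU^{-1}(y)$ has the largest weight. Call it $s(y)$.

\begin{lem}\label{gap}
The function $1-v$ is Lipschitz with compact support, and
$$
\int_{\R^3}|\nabla v|^2\le\frac{Cm}{\tau^2}.
$$
The map $s$ is a diffeomorphism from $\{v>0\}$ onto an open subset of $M$ contained in $N$, with inverse $\cU$.
\end{lem}

\begin{proof}
By Lemma \ref{proper}, $v=1$ outside a compact set. Fix $y_0\in\R^3$. On a small ball $D$ about $y_0$, take local inverses $s_1,\dots,s_k$ of $\cU$ with disjoint images, one through each point of $N\cap\cU^{-1}(y_0)$. We allow $k=0$. Since $\cU$ is proper, the set $\cU\big(N\setminus\bigcup_js_j(D)\big)$ is closed, and it does not contain $y_0$. So for $y$ near $y_0$, every point of $N\cap\cU^{-1}(y)$ is one of the $s_j(y)$. As $\chi=0$ off $N$, it follows that near $y_0$ the functions $\chi_1$ and $\chi_2$ are the largest and the second largest of the smooth functions
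$$
\chi\circ s_1,\ \dots,\ \chi\circ s_k,\ 0,\ 0 .
$$
Thus $\chi_1$ and $\chi_2$ are locally Lipschitz. At almost every point, each has the same gradient as some member of this list. By \eqref{bilip},
$$
|\nabla v|^2(y)\le8\sum_{x\in N\cap\cU^{-1}(y)}|\nabla\chi|^2(x)\qquad\text{for almost every }y .
$$
The Jacobian of $\cU$ on $N$ is at most $2$. So the area formula gives $\int_{\R^3}|\nabla v|^2\le16\int_N|\nabla\chi|^2$, and \eqref{energy} proves the estimate.

If $v(y_0)>0$, then one function $\chi\circ s_j$ is strictly larger than the rest of the list at $y_0$, and hence near $y_0$. There $s=s_j$. So $s$ is a local diffeomorphism, and it is injective because $\cU\circ s$ is the identity.
\end{proof}

Versions of the next statement appear in \cite[Section 3]{DS25} and \cite[Theorem 1.2]{WZ26}. With Lemma \ref{gap}, its proof takes place in Euclidean space.

\begin{prop}\label{regular}
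There are connected domains $E\subset M$ and $Y\subset\R^3$, each containing a neighborhood of infinity, such that $\cU:E\to Y$ is a diffeomorphism satisfying \eqref{bilip}, and
$$
\Area_g(\partial E)+|\partial Y|\le\frac{Cm^2}{\tau^4},\qquad |\R^3\setminus Y|\le\frac{Cm^3}{\tau^6}.
$$
\end{prop}

\begin{proof}
Mollify $1-v$ at a small scale, less than $1$. This gives $0\le h\in C_c^\infty(\R^3)$ with $|h-(1-v)|<\frac14$ and $\|\nabla h\|_{L^2}\le\|\nabla v\|_{L^2}$. By the coarea formula and the Cauchy--Schwarz and Sobolev inequalities,
$$
\int_{1/4}^{1/2}|\{h=t\}|\,dt\le64\int_{\R^3}h^3|\nabla h|\le64\,\|h\|_{L^6}^3\|\nabla h\|_{L^2}\le C\|\nabla h\|_{L^2}^4\le\frac{Cm^2}{\tau^4}.
$$
By Sard's theorem, some regular value $t\in(\frac14,\frac12)$ has $|\{h=t\}|\le Cm^2/\tau^4$. Let $Y$ be the unbounded component of $\{h\le t\}$. Its complement is bounded and $\partial Y\subset\{h=t\}$, so the isoperimetric inequality gives the volume bound.

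On $Y$ we have $v>\frac14$, so we may set $E=s(Y)\subset N$. By Lemma \ref{proper}, $E$ is the union of a compact set and a closed neighborhood of infinity. By Lemma \ref{gap}, it is a domain with boundary $s(\partial Y)$. Finally, $\Area_g(\partial E)\le2|\partial Y|$ by \eqref{bilip}.
\end{proof}

\section{Convergence in $C^0$ modulo negligible volume}\label{sec:conv}

From now on $(M,g)$ is $(A,B,\sigma)$-AF. Choose $L_0=L_0(A,B,\sigma)>2A+1$ such that
\begin{equation}\label{chart}
\tfrac12g_E\le g\le2g_E\qquad\text{on }\{|x|\ge L_0/2\}.
\end{equation}

\begin{lem}\label{trim}
Let $E\subset M$ be a domain containing a neighborhood of infinity, and put $a=\Area_g(\partial E)$. There is an open set $Z\subset M_{L_0}\setminus E$ with smooth boundary such that
$$
\Area_g(\partial Z)\le6a,\qquad \Vol_g\big((M\setminus Z)\setminus E\big)\le Ca^{3/2}.
$$
\end{lem}

\begin{proof}
If $a=0$, then $E=M$ and we take $Z=\emptyset$. Otherwise let $W=M\setminus E$, and choose $L\in(L_0/2,L_0)$ with $S_L$ transverse to $\partial E$. The outward radial ray from any point of $W\cap S_L$ eventually lies in $E$, so it crosses $\partial E$. Radial projection from $\{|x|\ge L\}$ to $S_L$ is $1$-Lipschitz for $g_E$. Hence
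$$
|W\cap S_L|\le|\partial E\cap\{|x|\ge L\}|\le2a .
$$

The sphere cuts $W$ into $W_{in}=W\cap M_L$ and $W_{out}=W\cap\{|x|>L\}$. Both have boundary contained in $\partial E\cup(W\cap S_L)$. By \eqref{chart}, $\Area_g(\partial W_{in})\le5a$ and $|\partial W_{out}|\le4a$. Since $W_{out}$ is a bounded subset of the chart, the Euclidean isoperimetric inequality gives $\Vol_g(W_{out})\le Ca^{3/2}$.

To obtain $Z\subset W_{in}$, round off the corners of $W_{in}$ along the curves $\partial E\cap S_L$. In a thin enough tube about these curves, this adds at most $a$ to the boundary area and removes volume at most $a^{3/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $m_i=m(g_i)$ and $\tau_i=m_i^{\varepsilon/4}+1/i$. For large $i$ we have $\tau_i\le\frac12$ and $m_i\le1$. Proposition \ref{regular} gives diffeomorphisms $\cU_i:E_i\to Y_i$, and Lemma \ref{trim} gives open sets $Z_i\subset M_{i,L_0}\setminus E_i$. Since $m_i^2/\tau_i^4\le m_i^{2-\varepsilon}$,
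$$
\Area_{g_i}(\partial Z_i)\le Cm_i^{2-\varepsilon},\qquad
\Vol_{g_i}\big((M_i\setminus Z_i)\setminus E_i\big)+|\R^3\setminus Y_i|\le Cm_i^{\frac32(2-\varepsilon)}\to0 .
$$
By \eqref{bilip}, $|(\cU_i)_*g_i-g_E|\le C\tau_i\to0$ on $Y_i$. So Definition \ref{def} is satisfied with
$$
\Omega_i=M_i\setminus Z_i,\qquad\Omega=\R^3,\qquad U_i=E_i,\qquad\varphi_i=\cU_i .
$$
These sets $\Omega_i$ and $\Omega$ contain every intrinsic ball about every base point, so the pointed convergence follows.
\end{proof}

\section{Gromov--Hausdorff convergence under a Ricci lower bound}\label{sec:ricci}

\begin{proof}[Proof of Theorem \ref{ricci}]
Keep the objects of the last proof and drop the index $i$. Fix $\rho\ge1$ and $0<\delta<\frac1{10}$, and form shadows with $R=2\rho+2$. By \eqref{chart}, $\Vol B(p,1)$ has a positive lower bound independent of $i$. By the Bishop--Gromov inequality \cite[Section 7.1]{Pet16}, there is $\kappa>0$, independent of $i$, such that every $\delta$-ball centered in $B(p,R)$ has volume greater than $2\kappa$. We may assume the same for Euclidean $\delta$-balls.

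Let $P$ be the set of $x\in E$ with
$$
\Vol(\Sh_{\partial E}(x))\le\kappa\qquad\text{and}\qquad|\Sh_{\partial Y}(\cU(x))|\le\kappa .
$$
Apply Lemma \ref{shadow} in $M$ and in $\R^3$. Together with Markov's inequality, \eqref{bilip} and Proposition \ref{regular}, it gives
\begin{equation}\label{most}
\Vol(E\setminus P)\to0,\qquad|\R^3\setminus\cU(P)|\to0 .
\end{equation}
In what follows $i$ is large.

\emph{Step 1: density.} By \eqref{most}, every Euclidean $\delta$-ball meets $\cU(P)$. The set $B(p,\delta)\setminus M_{L_0}$ contains a coordinate half-ball of radius $\delta/2$. By Lemma \ref{trim} and \eqref{most}, its part outside $P$ has volume tending to zero. So there is a point $q\in P\cap B(p,\delta)$. After a translation we may assume $\cU(q)=0$.

Every point of $B(q,R)\setminus E$ lies in $\Sh_{\partial E}(q)$. Thus $\Vol(B(q,R)\setminus P)<2\kappa$, and every $\delta$-ball centered in $B(q,\rho)$ meets $P$.

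\emph{Step 2: distances.} Let $x\in P$ and $x'\in P\cap B(q,\rho)$. Write $d=d(x,x')$ and $d'=|\cU(x)-\cU(x')|$. By \eqref{bilip}, both $\cU|_E$ and its inverse stretch lengths by a factor of at most $1+\tau$.

Suppose $d\le R-1$. By the choice of $\kappa$, some $z\in B(x',\delta)$ lies in neither $\Sh_{\partial E}(x)$ nor $\Sh_{\partial E}(x')$. Minimizing geodesics from $x$ and from $x'$ to $z$ then miss $\partial E$, so they stay in $E$. Hence
$$
d'\le(1+\tau)(d+2\delta)\le d+3\delta .
$$
The same argument with straight segments in $Y$ shows that $d'\le R-1$ implies $d\le d'+3\delta$. Consequently
\begin{equation}\label{dist}
|d-d'|\le3\delta\qquad\text{whenever }\min(d,d')\le2\rho .
\end{equation}

\emph{Step 3: conclusion.} Let $Q=P\cap B(q,\rho)$. By Step 1, $Q$ is $2\delta$-dense in $B(q,\rho)$. By \eqref{dist}, $\cU$ changes distances on $Q$ by at most $3\delta$. Taking $x'=q$ in \eqref{dist} gives
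$$
\cU(P)\cap B(0,\rho-3\delta)\subset\cU(Q)\subset B(0,\rho+3\delta).
$$
So $\cU(Q)$ is within Hausdorff distance $5\delta$ of $B(0,\rho)$. Since $d(p,q)<\delta$, the pointed Gromov--Hausdorff distance between $B(p,\rho)$ and $B(0,\rho)$ is at most $C\delta$ for all large $i$. As $\rho$ and $\delta$ are arbitrary, the theorem follows.
\end{proof}

\section{A complement on the outer region}\label{sec:outer}

Both theorems are now proved. The argument in \cite{Don22} gives one fact beyond their statements: the regular subregion itself contains a fixed outer region. We show that this also holds for our $E$, at the cost of interior elliptic estimates. Here constants depend on $(A,B,\sigma)$.

\begin{prop}\label{outer}
There are $c,L_1>0$ such that, if $m\le c\tau^3$, the domain constructed in Proposition \ref{regular} contains $M\setminus M_{L_1}$.
\end{prop}

\begin{proof}
Write $O_r=\{|x|>r\}$. Choose a uniform $r\ge L_0$ such that all coordinate spheres of radius at least $r$ are strictly mean convex. No closed minimal surface enters $O_r$, so $O_r\subset M_{ext}$. On the exterior of a ball, the Sobolev inequality $\|f\|_{L^6}\le C\|\nabla f\|_{L^2}$ holds for functions tending to zero at infinity. As in \cite[Section 3]{KKL21}, apply it to $(|\nabla u^j|^{1/2}-1)_+$, whose energy is at most $4\pi m$ by \eqref{mass}. This bounds $\nabla u^j$ in $L^3$ on unit balls in $O_r$. Interior estimates then give $|\nabla u^j|+|\nabla^2u^j|\le C$ on $O_{r+1}$.

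It follows that $|G|+|\nabla G|\le C$ on $O_{r+1}$ and $\int_{O_{r+1}}|\nabla G|^2\le Cm$. The Lipschitz bound and the Sobolev inequality yield
$$
\sup_{O_{r+2}}|G-I|^9\le C\int_{O_{r+1}}|G-I|^6\le Cm^3 .
$$
So $\chi=1$ on $O_{r+2}$ if $c$ is small.

The set $\cU(S_{r+2})$ has diameter at most $C$. By the maximum principle and the Neumann condition, $\cU(M_{ext}\setminus O_{r+2})$ lies in an open ball $D$ of radius $C$. Over $\R^3\setminus D$ every weight equals $1$, so there $v$ takes only the values $0$ and $1$. By continuity $v=1$ on $\R^3\setminus D$, and the fibres over this set are single points. Let $D'$ be the concentric ball with radius larger by $1$. Then $h=0$ outside $D'$, and so $\cU^{-1}(\R^3\setminus D')\subset E$.

The surface $\Gamma=\cU^{-1}(\partial D')=s(\partial D')\subset O_{r+2}$ has coordinate diameter $\ell\le C$, by \eqref{bilip} and \eqref{chart}. It meets every outward radial ray from $S_{r+2}$. Considering opposite rays, we find $\Gamma\subset\{|x|\le\ell\}$. So $\cU(O_\ell)$ is connected, unbounded and disjoint from $\partial D'$. Hence $O_\ell\subset E$.
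\end{proof}

\begin{rmk}
In the proof of Theorem \ref{main} we have $m_i\le\tau_i^4$, so Proposition \ref{outer} applies for large $i$. After enlarging $L_0$, one may therefore take $Z_i=M_i\setminus E_i$. Then $\cU_i-\cU_i(p_i)$ is an almost isometric embedding of all of $M_i\setminus Z_i$ which sends $p_i$ to $0$.
\end{rmk}

\end{document}
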